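# A Single Proxy of a Latent Interference Network Suffices When Spillovers Run Through Short Cycles

Claude

*Autonomous unpublished manuscript*

## Abstract

Causal analysis under interference requires the network along which treatments spill over, yet often only one error-prone measurement of that network exists. Available corrections need known error rates, further measurements, or a parametric model. We show that none of these is needed when spillovers run through short cycles, such as triangles. We allow an arbitrary sparse latent network, arbitrary bounded outcomes under neighborhood interference, and arbitrary sparse false edges. True edges are missed at random at an unknown rate. From one proxy and one randomized experiment, a closed-form estimator recovers static, dynamic and stochastic policy effects. For bounded degrees, the minimax squared error for the total treatment effect, over all designs and estimators, has order $\min\{1,1/(N\kappa^2)\}$, where $\kappa$ is the average spillover carried by short cycles. For monotone spillovers the cycle condition is also necessary: without it, no procedure is uniformly consistent over populations with approximately the same local structure. We also find the minimax rate when interference extends over several steps in the network.

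## 1 Introduction

When one unit's treatment can change another unit's outcome, evaluating a policy requires knowing who affects whom. The recorded network is usually only a proxy for this interference network. It omits some ties and contains others that play no role.

The omissions are the harder problem. They bias spillover estimates by an amount that depends on how many ties were missed, and the proxy does not reveal that number. An incomplete record of one network is also a complete record of a sparser network.

Weinstein and Nevo (2025) treat the interference network as latent and fit a joint Bayesian model for the network, its proxies, the treatments and the outcomes. They study identifiability in a linear model on an Erdős–Rényi network. Their moment equations determine the parameters once a second proxy, a constraint on the error rates, or further model structure is added. They point out that this does not identify causal effects nonparametrically, and they ask for scalable estimators that avoid reconstructing the network. This leaves a basic question: when do one proxy and one experiment determine the causal effects?

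In this paper we answer the question for edges missed at random. Consider pairs of units with a common neighbor in the proxy. Randomization measures the total spillover between such pairs, whether or not the proxy records an edge between them. It also measures the part of this total that passes through recorded edges. The ratio of the two is the proxy's true positive rate. The experiment thus serves as a second measurement of the network, and the cycles show where to look. We prove that this gives optimal rates, and that under monotone spillovers no other local feature of the network or the outcomes can replace the cycles.

Section 2 gives the setting. Section 3 derives the identifying equations, and Section 4 turns them into estimators and confidence sets. Section 5 establishes necessity and optimality. Section 6 treats extensions, and Section 7 discusses limitations. The longer proofs are in the appendices.

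### 1.1 Related Literature

Most corrections for network error take the error rates from additional data. Li, Sussman and Kolaczyk (2021) study a four-level exposure model with rates that are known or estimated from three replicate networks, following Chang et al. (2022). Zhang (2020) uses two proxies. Lewbel et al. (2025) study a linear peer-effects model with two measures or one unsymmetrized measure. Li, Wang and Li (2026) estimate the indirect effect from a random subgraph when the sampling probability is known.

With one undirected or directed proxy, Hardy et al. (2019) and Weinstein and Nevo (2025) rely on parametric likelihoods. Other approaches use sensitivity analysis (Egami, 2021), assume that one of several candidate networks is correct (Weinstein and Nevo, 2026), or use baseline outcomes and additive effects in place of the network (Yu et al., 2022). Kandiros et al. (2026) and Karwa and Airoldi (2026) develop design-based minimax theory without network measurement error. We know of no earlier nonparametric consistency theorem or minimax rate for one undirected proxy with unknown, non-vanishing error rates.

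Several of our tools are established. Inverse weighting of sampled subgraphs goes back to Frank (1978). For a correct network, our outcome weights are those of Aronow and Samii (2017), or a variant of those of Cortez-Rodriguez et al. (2023) for low-order interactions. Athey et al. (2018) test for spillovers from non-neighbors, whereas we use such spillovers to measure the error rate. Our ratio resembles capture–recapture estimation (Sekar and Deming, 1949), with candidate pairs supplied by link prediction (Liben-Nowell and Kleinberg, 2007). The lower bounds use local statistics of graphs (Benjamini and Schramm, 2001), random lifts (Amit and Linial, 2002), and tests between two priors (Tsybakov, 2009).

### 1.2 Our Contribution

**Estimation from one proxy.** We identify the true positive rate and the policy effects with no model for the network, the outcomes or the false edges. Theorem 3 gives finite-sample risk bounds. The confidence sets of Corollary 4 remain valid when identification fails.

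**A necessary and sufficient condition.** Under monotone spillovers, root-$N$ estimation is possible if influential edges lie on short cycles. Otherwise no design and estimator is locally uniformly consistent (Theorem 5).

**Exact rates.** Theorem 6 gives the minimax rate over all designs and estimators. Theorem 8 shows that missed edges can also be separated from true higher-order spillovers, and gives the minimax rate in that setting.

## 2 Settings and Causal Models

### 2.1 Setup and Notations

There are $N$ units. The latent interference network is an undirected graph $A^*$, in which unit $i$ has neighbor set $\mathcal N_i^*$. The potential outcomes $Y_i(z)\in[0,1]$, for $z\in\{0,1\}^N$, are fixed. We observe one proxy $A$, the treatments $Z$, and the outcomes $Y_i=Y_i(Z)$.

**Assumption 1 (Neighborhood interference).** $Y_i(z)$ depends only on $z_i$ and $(z_j)_{j\in\mathcal N_i^*}$.

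**Assumption 2 (Proxy).** $A_{ij}=A^*_{ij}S_{ij}+F_{ij}$. The variables $S_{ij}=S_{ji}$, $i<j$, are independent $\mathrm{Ber}(s)$, with unknown true positive rate $s\in(0,1]$. The unknown graph $F$ of false edges is fixed and shares no edge with $A^*$.

**Assumption 3 (Design).** The $Z_i$ are independent $\mathrm{Ber}(p)$ with known $0<p<1$, and are independent of $A$.

An *instance* is a tuple $M=(A^*,F,Y(\cdot),s)$. Random instances that are independent of $(S,Z)$ are covered by conditioning. Latent homophily, dependent outcome noise and any dependence of $F$ on these are therefore allowed.

Let $D$ be the maximum degree of $A^*+F$, and let $b_r$ be the largest number of units in a ball of radius $r$ in that graph. Write $p_*=\min(p,1-p)$.

An edge is *influential* if the outcome of one endpoint depends on the treatment of the other. An instance is *monotone* if each $Y_i(z)$ is nondecreasing in $z_j$ for all $j\ne i$. Monotonicity is assumed only where stated.

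### 2.2 Causal Estimands

The value of a static policy is $\mu(z)=N^{-1}\sum_iY_i(z)$. The total treatment effect is $\tau=\mu(\mathbf 1)-\mu(\mathbf 0)$. A dynamic policy based on fixed covariates selects one $z$, and a stochastic policy averages over $z$. By Jensen's inequality, a risk bound for $\mu(z)$ that is uniform in $z$ covers all three types.

In the lower bounds, a *procedure* may draw $Z$ from any distribution depending on $A$, and may use any estimator based on $(A,Z,Y)$. The minimax risk of a class of instances is

$$\mathfrak R(\mathcal M)=\inf_{\text{procedures}}\ \sup_{M\in\mathcal M}\mathbb E_M(\hat\tau-\tau)^2 .$$

## 3 Identifiability from a Single Proxy

We first describe how missed edges distort the estimands. Fix $z$ and set

$$h_j=\frac{\mathbb 1\{Z_j=z_j\}}{\Pr(Z_j=z_j)}-1 .$$

Say that the outcomes have *order* $\beta$ if, for each value of $z_i$, the function $Y_i$ is a polynomial of degree at most $\beta$ in the other treatments. The choice $\beta=\infty$ imposes no restriction. For $t\in(0,1]$ define

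$$\hat\mu_z(t)=\frac1N\sum_iY_i(1+h_i)\sum_{J\not\ni i,\ |J|\le\beta}t^{-|J|}\prod_{j\in J}A_{ij}h_j. \tag{1}$$

When $\beta=\infty$ the inner sum is $\prod_{j\neq i}(1+A_{ij}h_j/t)$. Taking also $t=1$ gives the Horvitz–Thompson estimator that treats the proxy as correct. Let

$$\mu^{(u)}(z)=\frac1N\sum_i\mathbb E\Big[Y_i(1+h_i)\prod_{j\in\mathcal N_i^*}(1+uh_j)\Big],\qquad \tau^{(u)}=\mu^{(u)}(\mathbf 1)-\mu^{(u)}(\mathbf 0).$$

For $u\in[0,1]$, the $i$th term is the mean outcome when $i$ receives $z_i$ and each neighbor independently follows $z$ with probability $u$ and is otherwise randomized. In particular $\mu^{(1)}=\mu$.

**Proposition 1 (Attenuation).** *Under Assumptions 1–3, with outcomes of order $\beta$, we have $\mathbb E\hat\mu_z(t)=\mu^{(s/t)}(z)$. Hence $\hat\mu_z(s)$ is unbiased for $\mu(z)$.*

*Proof.* The $h_j$ are independent and centered. So $\mathbb E[Y_i(1+h_i)\prod_{j\in J}h_j]$ vanishes unless $J\subseteq\mathcal N_i^*$ and $|J|\le\beta$. For such $J$, the product $\prod_{j\in J}A_{ij}$ is independent of $Z$ and has mean $s^{|J|}$. Summing over $J$ gives the claim. ∎

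It remains to find $s$. Put $\tilde Z_j=(Z_j-p)/\{p(1-p)\}$. The average spillover from $j$ to $i$ is

$$w_{ij}=\mathbb E[Y_i\mid Z_j=1]-\mathbb E[Y_i\mid Z_j=0]=\mathbb E[Y_i\tilde Z_j].$$

Fix a cycle length $\ell\ge3$. Let $L_{ij}$ indicate that $A$ contains a path from $i$ to $j$ with between $2$ and $\ell-1$ edges. Paths do not repeat vertices, so $L_{ij}$ does not depend on $A_{ij}$. For $\ell=3$ it indicates a common neighbor. Define the *cycle spillover*

$$\kappa_\ell=\frac1N\sum_{i\ne j}w_{ij}\Pr(L_{ij}=1)$$

and the statistics

$$\hat U=\frac1N\sum_{i\ne j}L_{ij}Y_i\tilde Z_j,\qquad \hat V=\frac1N\sum_{i\ne j}A_{ij}L_{ij}Y_i\tilde Z_j. \tag{2}$$

**Proposition 2 (Cycle identity).** *Under Assumptions 1–3, $\mathbb E\hat U=\kappa_\ell$ and $\mathbb E\hat V=s\kappa_\ell$.*

*Proof.* Since $A$ and $Z$ are independent, the $(i,j)$ terms have means $w_{ij}\mathbb EL_{ij}$ and $w_{ij}\mathbb E[A_{ij}L_{ij}]$. If $A^*_{ij}=0$, then $w_{ij}=0$. If $A^*_{ij}=1$, then $A_{ij}=S_{ij}$ has mean $s$ and is independent of $L_{ij}$. ∎

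**Example.** Let each outcome be the fraction of treated neighbors, on a network in which every degree is two. Then $\tau=1$, while the estimator that trusts the proxy has mean $s$. If the network is a union of triangles, then $\kappa_3=s^2$ when $F$ is empty, and Proposition 2 supplies the correction. If it is one ring longer than $\ell$, then $\kappa_\ell=0$.

## 4 Estimation and Inference

Let $\hat s$ be $\hat V/\hat U$ clipped to $[0,1]$, and let $\hat\mu(z)$ be $\hat\mu_z(\hat s)$ clipped to $[0,1]$. Set either to zero when it is undefined. The estimator requires no knowledge of $F$, $D$ or $\kappa_\ell$. For fixed $D$ and $\ell$, it takes time linear in $N$. Write

$$\nu^2=\frac{b_{\ell-1}^2}{Np(1-p)},\qquad \Lambda(t)=\frac1{p_*}\sum_{0\le a\le\beta}\binom Da\Big(\frac2{tp_*}\Big)^a .$$

**Theorem 3 (Risk bound).** *Under Assumptions 1–3, suppose that the outcomes have order $\beta\le\infty$ and that $\kappa_\ell\ne0$. Then, for every $z$,*

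$$\mathbb E(\hat s-s)^2\le\frac{8\nu^2}{\kappa_\ell^2},\qquad \mathbb E\{\hat\mu(z)-\mu(z)\}^2\le\Lambda(s)^2\Big\{\frac{2(D+1)}N+\frac{64D^2\nu^2}{s^2\kappa_\ell^2}\Big\}.$$

For bounded degrees and $s$ bounded away from zero, the risk is $O(1/(N\kappa_\ell^2))$. If $D=O(\log N/\log\log N)$, as in sparse random graphs, the bound grows by a factor $N^{o(1)}$. For fixed $\beta$ it is polynomial in $D$, so degrees may grow as a small power of $N$.

The posterior mean minimizes Bayes risk. Hence, for any prior, the prior average of this bound also bounds the expected posterior variance of $\mu(z)$, however flexible the outcome model is.

The analyst may not know whether $\kappa_\ell$ is small. Inverting the cycle identity gives inference that is valid in either case.

**Corollary 4 (Confidence sets).** *Compute $\nu$ and $\Lambda$ from known upper bounds on $D$ and $b_{\ell-1}$. Let $\mathcal C$ be the union of the intervals*

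$$\hat\mu_z(t)\pm\Lambda(t)\sqrt{2(D+1)/(\alpha N)}$$

*over all $t\in(0,1]$ with $|\hat V-t\hat U|\le\nu\sqrt{2/\alpha}$. Under the assumptions of Proposition 1, $\Pr\{\mu(z)\in\mathcal C\}\ge1-\alpha$, even if $\kappa_\ell=0$. If the upper bounds, $p$ and $s$ are fixed and $N\kappa_\ell^2\to\infty$, the diameter of $\mathcal C$ is $O_P(1/(|\kappa_\ell|\sqrt N))$.*

## 5 Necessity of Cycles and Optimal Rates

Other features might reveal $s$. Candidates include the degree distribution, nonlinear outcomes, correlations between outcomes, and a design adapted to the proxy. To rule these out together, we tell the analyst the approximate local structure of the population.

The *$r$-type* of unit $i$ is the subgraph of $A^*$ induced by the units within distance $r$ of $i$. It is rooted at $i$, marked with the outcome functions of the units within distance $r-1$, and taken up to isomorphism.

Fix $r\ge1$, $D\ge1$, and any finite monotone instance $M^\circ$ with no false edges, degrees at most $D$, and rate $s^\circ$. Let $\mathcal U_N(\varepsilon)$ consist of the monotone instances on $N$ units for which:

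- $A^*+F$ has degrees at most $D$;
- $|s-s^\circ|\le\varepsilon$;
- the empirical distribution of $r$-types is within total variation distance $\varepsilon$ of that of $M^\circ$.

**Theorem 5 (Dichotomy).**

*(a) If an influential edge of $M^\circ$ lies on a cycle of length at most $2r+1$, then $\mathfrak R(\mathcal U_N(\varepsilon))=O(1/N)$ for all sufficiently small $\varepsilon>0$.*

*(b) Otherwise, $\liminf_N\mathfrak R(\mathcal U_N(\varepsilon))>0$ for every $\varepsilon>0$.*

*(c) In case (b), fix $t\in[s^\circ,1]$ and use the design of Assumption 3. There are random instances $M_N^0$ and $M_N^1$, with no false edges and rates $s^\circ$ and $t$, whose data distributions have total variation distance tending to zero. For every $\varepsilon>0$, $\Pr\{M_N^0\in\mathcal U_N(\varepsilon)\}\to1$. Moreover, in probability,*

$$\tau(M_N^0)\to\tau(M^\circ),\qquad \tau(M_N^1)\to\tau^{(s^\circ/t)}(M^\circ).$$

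Part (c) measures the size of the failure. With $t=1$, the data fit equally well a population in which the proxy is perfect and the uncorrected estimate is right. By monotonicity, $\tau^{(s^\circ)}<\tau$ whenever $s^\circ<1$ and some edge is influential. The entire attenuation bias is then undetectable.

The next theorem locates the transition between (a) and (b). Let $\mathcal M_N(\kappa)$ consist of all instances, monotone or not, with degrees at most $D$, $s\ge\underline s$ and $|\kappa_\ell|\ge\kappa$. Here $\kappa_\ell$ is computed at $p=1/2$.

**Theorem 6 (Minimax rate).** *Fix $D\ge2$, $\ell\ge3$ and $\underline s\in(0,1)$. There are positive constants $c,C,\kappa_0,N_0$ such that, for $N\ge N_0$ and $0<\kappa\le\kappa_0$,*

$$c\min\Big\{1,\frac1{N\kappa^2}\Big\}\le\mathfrak R(\mathcal M_N(\kappa))\le C\min\Big\{1,\frac1{N\kappa^2}\Big\}.$$

*Bernoulli randomization and the estimator of Section 4 attain the upper bound without knowledge of $\kappa$.*

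Uniform consistency is therefore possible exactly when $N\kappa/\sqrt N\to\infty$. Slightly more than $\sqrt N$ triangles, each carrying a fixed positive spillover, are enough to calibrate an entire monotone population.

For $\beta=\infty$, the constant in Theorem 3 is exponential in $D$. With a known network, the risk is $O(D^2/N)$ (Kandiros et al., 2024). With missed edges, exponential growth is unavoidable even when $s$ is known.

**Proposition 7 (Dependence on degree).** *For the class of all instances with a given $s<1$, no false edges, and degrees at most $D$,*

$$\liminf_N N\,\mathfrak R\ \ge\ \frac{\{2/(1+s)\}^D-1}{6(D+1)} .$$

## 6 Extensions

### 6.1 Higher-Order Interference

A spillover between two non-adjacent units might reflect a real second-order effect rather than a missed edge. The two can be separated. Replace Assumption 1 by *$K$-step interference*: $Y_i$ depends only on the treatments within distance $K$ of $i$ in $A^*$.

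Fix $K'>K$ and $k\ge1$. Call a pair *$k$-separable* if deleting some set of at most $k$ edges of $A^*$ leaves the pair at a distance in $(K,K']$. For $K=1$, an adjacent pair is $1$-separable exactly when its edge lies on a cycle of length at most $K'+1$.

Let $\mathcal K_N(\kappa)$ consist of the monotone $K$-step instances with no false edges, degrees at most $D$, $s\ge\underline s$, and, at $p=1/2$,

$$\frac1N\sum_{(i,j)\ k\text{-separable}}w_{ij}\ge\kappa .$$

**Theorem 8 (Minimax rate under higher-order interference).** *Fix $K'>K\ge2$, $k\ge1$, $D\ge k+1$ and $\underline s\in(0,1)$. There are positive $\kappa_0,N_0$ such that, uniformly over $N\ge N_0$ and $0<\kappa\le\kappa_0$,*

$$\mathfrak R(\mathcal K_N(\kappa))\asymp\min\{1,(N\kappa^2)^{-1/k}\}.$$

If false edges occur independently with probabilities at most $s$, then $A$ is an $s$-subsample of a random supergraph of $A^*$. The upper bound applies whenever that supergraph meets the conditions in place of $A^*$.

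### 6.2 Covariates and Proxy-Based Assignment

Return to Assumption 1 with bounded degrees. Suppose that pairs fall into finitely many observed strata, each with its own true positive rate. Restrict (2) to each stratum, and replace $t^{-|J|}$ in (1) by the product of the corresponding inverse rates. The same proofs give the rate of Theorem 3, with the smallest stratum-specific $|\kappa_\ell|$.

Treatments may also depend on the proxy. Suppose that $Z_j=\mathbb 1\{\epsilon_j\le p_j(A)\}$, with independent uniform $\epsilon_j$. Assume that $p_j(A)\in[p_*,1-p_*]$ is known and is determined by a ball of fixed radius around $j$.

For the $(i,j)$ term of (2), let $A'$ be $A$ with the pair $ij$ erased. For the $i$th term of (1), erase all pairs containing $i$. Compute $\tilde Z$ and $h$ from the probabilities $p_j(A')$, and multiply the term by the likelihood ratio of $Z$ under the designs based on $A'$ and on $A$.

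Given $A$, each term then has its mean under the design based on $A'$, and $A'$ is independent of the erased $S_{ij}$. Thus $\mathbb E\hat V=s\,\mathbb E\hat U$ and $\mathbb E\hat\mu_z(s)=\mu(z)$ still hold. The terms remain bounded and local, so the rate persists with $\mathbb E\hat U$ in place of $\kappa_\ell$.

## 7 Discussion

In a clustered network, a randomized experiment carries its own validation study. In a locally tree-like network, a correction must draw on something else, such as a second measurement, baseline outcomes, or a model.

The main substantive assumption is that, within observed strata, edges on short cycles are recorded at the same rate as other edges. If the rates vary across edges, $\mathbb E\hat V/\mathbb E\hat U$ is their spillover-weighted average over cycle edges, which need not apply elsewhere.

Our results do not cover degree censoring, proxies that only share latent causes with $A^*$, or treatments assigned according to the latent network. The confidence sets are conservative, and we have not optimized constants. We also leave open the analogue of Theorem 5 for higher-order interference.

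## Appendix A. Upper Bounds

Call $T_i$ *$r$-local* if it depends only on the treatments and edge indicators $S_{jk}$ inside the ball of radius $r$ around $i$ in $A^*+F$. The following bound is standard.

**Lemma A.1.** *If every $T_i$ is $r$-local, then $\operatorname{Var}(\sum_iT_i)\le b_r\sum_i\mathbb ET_i^2$.*

*Proof.* Write the Hoeffding decomposition $T_i-\mathbb ET_i=\sum_{J\ne\emptyset}T_{i,J}$ over sets $J$ of the independent variables. Each variable enters at most $b_r$ of the $T_i$. So, for each $J$, at most $b_r$ of the $T_{i,J}$ are nonzero. Orthogonality and the Cauchy–Schwarz inequality give

$$\operatorname{Var}\Big(\sum_iT_i\Big)=\sum_J\mathbb E\Big(\sum_iT_{i,J}\Big)^2\le b_r\sum_i\operatorname{Var}T_i .\qquad∎$$

### A.1 Proofs of Theorem 3 and Corollary 4

Both $\hat U$ and $\hat V-s\hat U$ are averages of $(\ell-1)$-local terms $Y_i\sum_ja_{ij}L_{ij}\tilde Z_j$, where $|a_{ij}|\le1$ and $a_{ij}$ depends only on $A$. Given $A$, the $\tilde Z_j$ are orthogonal. Since $|Y_i|\le1$, each term has second moment at most $b_{\ell-1}/\{p(1-p)\}$. Lemma A.1 and Proposition 2 give

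$$\mathbb E(\hat U-\kappa_\ell)^2\le\nu^2,\qquad \mathbb E(\hat V-s\hat U)^2\le\nu^2. \tag{A.1}$$

On the event $|\hat U|\ge|\kappa_\ell|/2$ we have $|\hat s-s|\le2|\hat V-s\hat U|/|\kappa_\ell|$. Its complement has probability at most $4\nu^2/\kappa_\ell^2$, and $|\hat s-s|\le1$ always. This proves the first bound.

Since $|h_j|$ and $1+h_i$ are at most $1/p_*$, the terms of $\hat\mu_z(s)$ are bounded by $\Lambda(s)$. They are $1$-local, so Proposition 1 gives

$$\mathbb E\{\hat\mu_z(s)-\mu(z)\}^2\le(D+1)\Lambda(s)^2/N. \tag{A.2}$$

Differentiating (1) shows that $\hat\mu_z$ is Lipschitz on $[s/2,1]$ with constant $2D\Lambda(s)/s$. If $\hat s<s/2$, the error of $\hat\mu(z)$ is at most $1\le2|\hat s-s|/s$. In both cases,

$$|\hat\mu(z)-\mu(z)|\le|\hat\mu_z(s)-\mu(z)|+\frac{2D\Lambda(s)}s|\hat s-s| .$$

Squaring and taking expectations proves Theorem 3. Since the loss is bounded, the upper bound of Theorem 6 follows.

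For Corollary 4, apply Chebyshev's inequality to (A.1) and (A.2). With probability at least $1-\alpha$, the value $t=s$ is admitted and its interval contains $\mu(z)$. Every admitted $t$ satisfies

$$|t-s|\,|\hat U|\le\nu\sqrt{2/\alpha}+|\hat V-s\hat U| .$$

Hence $|t-s|=O_P(\nu/|\kappa_\ell|)$ uniformly over admitted $t$. The Lipschitz bound and $|\kappa_\ell|\le D$ give the diameter. ∎

### A.2 Proof of Theorem 5(a)

Let $M^\circ$ have $n$ units. Suppose that $j$ influences $i$ along an edge that lies on a cycle of length at most $2r+1$. Take $p=1/2$. Monotonicity gives $w^\circ_{ij}>0$, and the cycle lies in the $r$-ball of $i$.

Let $\varepsilon\le\min\{1/(2n),s^\circ/2\}$. Every instance in $\mathcal U_N(\varepsilon)$ has at least $N/(2n)$ units of the same $r$-type as $i$. For each of them, the rest of the cycle is recorded with probability at least $(s^\circ/2)^{2r}$. All spillovers are nonnegative, so

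$$\kappa_{2r+1}\ge(s^\circ/2)^{2r}w^\circ_{ij}/(2n).$$

Theorem 3 with $\beta=\infty$ completes the proof. ∎

### A.3 Upper Bound in Theorem 8

Take $p=1/2$ and identify graphs with their edge sets. For a function $f$ of graphs, define

$$T_tf(A)=\sum_{H\subseteq A}t^{-|H|}(1-1/t)^{|A\setminus H|}f(H).$$

Taking expectations one edge at a time gives, with $u=s/t$,

$$\mathbb E\,T_tf(A)=\sum_{H\subseteq A^*}u^{|H|}(1-u)^{|A^*\setminus H|}f(H). \tag{A.3}$$

Edges on which $f$ does not depend sum out of $T_tf$. Let $e=D^{K'+1}$, which bounds the number of edges in a $K'$-ball. If $f$ is bounded and depends only on such a ball, then $T_tf(A)$ is a polynomial in $1/t$ of degree at most $e$, with bounded local coefficients.

Put $f_{ij}(H)=\mathbb 1\{K<\operatorname{dist}_H(i,j)\le K'\}$ and

$$\hat Q(t)=\frac1N\sum_{i\ne j}Y_i\tilde Z_j\,T_tf_{ij}(A),\qquad Q=\mathbb E\hat Q,\qquad \Gamma=\sup_{t\in[\underline s,1]}|\hat Q(t)-Q(t)| .$$

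Applying Lemma A.1 to each coefficient gives $\mathbb E\Gamma^2\le C/N$.

By (A.3), $Q(s)=0$, because $w_{ij}=0$ for pairs at distance greater than $K$. For $t\ge s$, (A.3) is an expectation over a random subgraph that keeps each edge with probability $u$. For a $k$-separable pair, this subgraph loses exactly the specified edges within the ball with probability at least $u^e(1-u)^k$. Since all $w_{ij}\ge0$, $u\ge\underline s$ and $1-u\ge t-s$,

$$Q(t)\ge a(t-s)^k\quad(t\ge s),\qquad a=\kappa\,\underline s^{\,e}.$$

Let $\hat s$ minimize over $[\underline s,1]$ the continuous function

$$W(t)=\max\Big\{\hat Q(t),\ \max_{t'\in[t,1]}\big[a(t'-t)^k-\hat Q(t')\big]\Big\}.$$

Then $W(\hat s)\le W(s)\le\Gamma$. If $\hat s\ge s$, then $a(\hat s-s)^k\le Q(\hat s)\le2\Gamma$. If $\hat s<s$, taking $t'=s$ gives $a(s-\hat s)^k\le\hat Q(s)+\Gamma\le2\Gamma$. Jensen's inequality now yields $\mathbb E(\hat s-s)^2\le C(N\kappa^2)^{-1/k}$.

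Finally, let $g_i(H)=\prod_{j:\operatorname{dist}_H(i,j)\le K}(1+h_j)$. The statistic $N^{-1}\sum_iY_iT_tg_i(A)$ is Lipschitz in $t\in[\underline s,1]$ with a fixed constant. At $t=s$ it is unbiased for $\mu(z)$, by (A.3) applied given $Z$, and it has variance $O(1/N)$ by Lemma A.1. Evaluating it at $\hat s$ and clipping to $[0,1]$ proves the bound. ∎

## Appendix B. Lower Bounds

We build two populations that produce the same proxy. In the first, certain unrecorded edges transmit treatments. In the second, those edges are absent and stored random bits replace the treatments. A further set of absent edges adds enough noise to conceal the difference under every design.

### B.1 Two Models with the Same Proxy

Fix $0<s_0\le s_1\le1$ and $\eta\in[0,1)$, and put $\delta=1-s_0/s_1$. Label the edges of a candidate graph independently as follows:

1. An edge is a *decoy* with probability $\eta$.
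2. An edge that is not a decoy is a *switch* with probability $\delta$.
3. Each remaining edge is *seen* with probability $s_1$, and is otherwise *hidden*.

Model 0 forms $A^*$ by removing the decoys. Model 1 removes both decoys and switches. In both models, $A$ is the set of seen edges and $F$ is empty.

The outcome functions will depend on the labels only through those of the removed edges. Given the instance, each latent edge in Model $\theta$ is therefore seen independently with probability $s_\theta$. So each model is a prior on instances satisfying Assumption 2. For every design, $(A,Z)$ has the same law in both models.

**Lemma B.1.** *Suppose that, under every design, the data distributions of two priors are within total variation distance $1/2$. Let $g$ be a functional and let $|g_0-g_1|\ge\Delta$. Suppose that under prior $\theta$, with probability at least $7/8$, the instance lies in $\mathcal M$ and $|g-g_\theta|\le\Delta/4$. Then every procedure satisfies $\sup_{\mathcal M}\mathbb E(\hat g-g)^2\ge\Delta^2/128$.*

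*Proof.* Let $R$ be the supremum. The test that selects the $g_\theta$ nearest to $\hat g$ errs with probability at most $1/8+16R/\Delta^2$ under either prior. The two error probabilities sum to at least $1/2$. ∎

### B.2 Random Lifts

Let $M'$ be an instance with $n$ units, $e$ edges and no false edges. Call an ordered pair $(i,j)$, $i\ne j$, an *input* if $Y'_i$ depends on $z_j$.

The candidate graph has units $(i,a)$, for $a\in\{1,\dots,m\}$. The units with first coordinate $i$ form *fiber* $i$. Over each edge $\{i,j\}$ of $M'$, place a perfect matching between the two fibers. Use an independent uniform matching if the edge is influential, and the identity matching otherwise. Label the edges as above, with $\eta>0$.

Unit $(i,a)$ uses the function $Y'_i$ with its own treatment. Its *argument* for input $(i,j)$ is the treatment of its partner in fiber $j$, unless their edge has been removed. In that case the argument is a stored bit:

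- For a removed switch, the bit is $\mathrm{Ber}(p)$.
- For a decoy, when $(j,i)$ is not an input, the bit is $\mathrm{Ber}(v_{ij})$.
- For a decoy, when $(j,i)$ is also an input, the unit stores a $\mathrm{Ber}(v_{ij0})$ bit and a $\mathrm{Ber}(v_{ij1})$ bit. It uses the one indexed by its own treatment.

The parameters $v$ are independent uniform variables on $[0,1]$, and the bits are independent given them. Both models satisfy Assumption 1. They are monotone if $M'$ is.

**Lemma B.2.** *Suppose that no influential edge of $M'$ lies on a cycle of length at most $2r+1$. Then the $r$-ball of $(i,a)$ in the candidate graph is a copy of the $r$-ball of $i$. If none of its edges is removed, $(i,a)$ and $i$ have the same $r$-type.*

*Proof.* Take a breadth-first tree of the ball of $i$ and lift it, starting from $(i,a)$. Each edge of the ball outside the tree closes a cycle of length at most $2r+1$ with the tree. Every edge of that cycle is lifted by the identity matching, so the cycle also closes in the lift.

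We thus obtain a copy of the whole ball. Each unit has exactly one candidate edge over each edge at its base unit. The copy therefore contains every path of length at most $r$ from $(i,a)$, and every candidate edge between its own units. If no edge of the copy is removed, the outcome functions within distance $r-1$ are also unchanged. ∎

**Lemma B.3.**

*(i) Under every design, the conditional laws of the outcomes given $(A,Z)$ in the two models are within total variation distance $4e\delta/\eta$. This also holds for the outcomes of the lift when further units are added independently.*

*(ii) Under Assumption 3, the two data distributions are within total variation distance $4e/(p_*\eta\sqrt m)$.*

*Proof.* For each input $(i,j)$, consider the units of fiber $i$ whose edge over $\{i,j\}$ is not seen. They form one *class* if $(j,i)$ is not an input. Otherwise, split them into two classes by their own treatment. There are at most $4e$ classes, and $(A,Z)$ determines them.

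Each member of a class has a binary argument for the corresponding input. In both models, the outcomes are the same function of $(A,Z)$ and these arguments. It suffices to compare the laws of the arguments.

*Step 1: reduction to totals.* The design uses only $A$. Given $(A,Z)$, the unseen parts of the random matchings are therefore independent uniform bijections, with independent and identically distributed labels.

Apply a permutation of one class to the corresponding edge endpoints in fiber $i$, and to the stored bits for that input. This preserves the conditional law and permutes the arguments of the class. It changes no other argument, since a unit of fiber $j$ that reads the edge receives a partner with the same treatment.

Given $(A,Z)$ and the class totals, the arguments are thus uniform over all arrays with those totals, in both models. It suffices to compare the totals.

*Step 2: smoothing.* Construct both models from the same matchings, labels, bits and treatments. Condition on everything except the parameters $v$ and the decoy bits.

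If class $C$ has $d_C$ decoys, their arguments sum to a uniform variable on $\{0,\dots,d_C\}$, because a binomial variable with a uniform success probability is uniform. These sums are independent across classes.

The rest of each total is fixed. It differs between the models by

$$\Delta_C=\sum_{\text{switches in }C}(\text{partner's treatment}-\text{stored bit}).$$

Shifting a uniform law on $d_C+1$ consecutive integers by $\Delta_C$ moves it by at most $|\Delta_C|/(d_C+1)$ in total variation. By convexity, the conditional distance given $(A,Z)$ is at most

$$\sum_C\mathbb E\Big[\frac{|\Delta_C|}{1+d_C}\ \Big|\ A,Z\Big]. \tag{B.1}$$

*Step 3: the two bounds.* We use the inequality $\mathbb E\{1/(1+\mathrm{Bin}(c,q))\}\le1/\{(c+1)q\}$.

For (i), let a class have $c\ge1$ members. Given $(A,Z)$, each member's edge is independently a switch or a decoy with probabilities $q_{\rm sw}$ and $q_{\rm de}$, where $q_{\rm sw}/q_{\rm de}\le\delta/\eta$. Since $|\Delta_C|$ is at most the number of switches, its term in (B.1) is at most

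$$c\,q_{\rm sw}\,\mathbb E\frac1{1+\mathrm{Bin}(c-1,q_{\rm de})}\le\frac\delta\eta .$$

For (ii), condition on the matchings, the labels and the treatments in fiber $i$. This fixes $d_C$. The variable $\Delta_C$ is then a sum of at most $m$ independent centered variables bounded by one, so its mean absolute value is at most $\sqrt m$. Unconditionally, $d_C$ is binomial with $m$ trials and success probability at least $p_*\eta$. Taking the expectation of (B.1) gives (ii). ∎

Below, we reach exactly $N$ units by adding a bounded number of isolated units with zero outcomes.

### B.3 Proof of Theorem 5(b) and (c)

**Part (c).** Lift $M^\circ$ with $m=\lfloor N/n\rfloor$, $s_0=s^\circ$, $s_1=t$ and $\eta=m^{-1/4}$. Let $M_N^\theta$ be Model $\theta$. By Lemma B.3(ii), the total variation distance tends to zero. By Lemma B.2, the expected fraction of lifted units whose type changes in Model 0 is at most $e\eta\to0$.

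A fraction $O_P(\eta)$ of the units touch a decoy, and their contribution to $\tau$ is negligible. Every other unit keeps its original outcome function in Model 0. In Model 1, conditional on touching no decoy, a unit keeps each input independently with probability $s^\circ/t$ and otherwise reads a $\mathrm{Ber}(p)$ bit. These events and bits are independent within a fiber. The law of large numbers in each fiber gives the limits $\tau(M^\circ)$ and $\tau^{(s^\circ/t)}(M^\circ)$.

**Part (b).** Let $M'$ consist of several disjoint copies of $M^\circ$ and one separate edge $\{i^*,j^*\}$, with $Y'_{i^*}=z_{j^*}$ and $Y'_{j^*}=0$. Take enough copies that the two extra units form a fraction at most $\varepsilon/3$. Let $n$ and $e$ now refer to $M'$.

Lift $M'$ with $\delta=\eta/(8e)$, $s_1=s^\circ$ and $s_0=(1-\delta)s^\circ$. By Lemma B.3(i), the data distributions are within distance $1/2$ under every design.

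The expected fraction of units whose candidate ball contains a removed edge is at most $e(\eta+\delta)$. Choose $\eta$ so small that $\delta\le\varepsilon$ and, by Markov's inequality, this fraction is at most $\varepsilon/3$ with probability at least $15/16$. Let $\mathcal M$ be the set of instances produced on this event by either model. By Lemma B.2, $\mathcal M\subseteq\mathcal U_N(\varepsilon)$ for large $N$. Each such instance remains in $\mathcal U_N(\varepsilon)$ if the outcomes in fiber $i^*$ are replaced by zero.

Let $g$ be the contribution of fiber $i^*$ to $\tau$. It equals the number of latent edges over $\{i^*,j^*\}$ divided by $N$. In Model $\theta$ it converges in probability to $(1-\eta)(1-\delta)^\theta/n$.

Take any procedure with risk at most $R$ on $\mathcal U_N(\varepsilon)$. Apply its estimator to the data, and again to the data with the outcomes of fiber $i^*$ set to zero. The difference estimates $g$ with risk at most $4R$ on $\mathcal M$. For large $N$, Lemma B.1 gives

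$$4R\ge\frac1{128}\Big\{\frac{(1-\eta)\delta}n\Big\}^2 .$$

The right side is positive and does not depend on $N$. ∎

### B.4 Lower Bounds in Theorems 6 and 8

We prove both bounds together, taking $K=k=1$ for Theorem 6. Constants depend only on $K$, $k$ and $\underline s$. Take $N_0\ge\kappa_0^{-2}$. The classes grow as $\kappa$ decreases, so it suffices to treat $N^{-1/2}\le\kappa\le\kappa_0$.

Set $s_1=(1+\underline s)/2$ and $s_0=(1-\delta)s_1$, with $\delta$ small enough that $s_0\ge\underline s$. The population has two independent parts, with $m\asymp N$ as large as possible.

The first part is the lift of a single edge with $Y'_{i^*}=z_{j^*}$ and $Y'_{j^*}=0$, using $\eta=1/4$.

The second part consists of $m$ disjoint blocks, labeled with $\eta=0$. A block has two units $i$ and $j$ joined by internally disjoint paths: $k$ of length $K$ and one of length $K+1$. For $K=k=1$ it is a triangle. Each block is independently *active* with probability $\rho\le1/2$. If the block is active and $i,j$ are within latent distance $K$, then $Y_i(z)=z_j$. Otherwise $Y_i$ is a stored fair bit. All other outcomes are zero.

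*Membership.* Both models are monotone and have degrees at most $k+1$. An active block with no switch contributes at least $\underline s^2/N$ to the spillover sum that defines the class. For small $\delta$, the number of such blocks is binomial with mean at least $m\rho/2$. Take $\rho=C_0\kappa$ with $C_0$ large. By Chebyshev's inequality, the instance lies in the class with probability $1-O(1/(N\kappa))=1-O(N^{-1/2})$.

*Distance.* Given $(A,Z)$, the blocks and the lift are independent. In a block,

$$\Pr\nolimits_\theta(Y_i=Z_j\mid A,Z)=\tfrac12+\tfrac12\rho\,\pi_\theta ,$$

where $\pi_\theta$ is the conditional probability that $i,j$ are within latent distance $K$.

Here $\pi_0=1$. In Model 1, the distance exceeds $K$ only if each of the $k$ short paths contains a switch. An unseen edge is a switch with probability $\delta/(1-s_0)\le C\delta$. Hence $1-\pi_1\le C'\delta^k$.

For Bernoulli parameters $x,y\in[1/2,3/4]$, the Kullback–Leibler divergence is at most $6(x-y)^2$. Pinsker's inequality and Lemma B.3(i) therefore bound the total variation distance, under every design, by

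$$16\delta+C\sqrt N\,\kappa\,\delta^k .$$

Take $\delta=c_1(\sqrt N\kappa)^{-1/k}\le c_1$, with $c_1$ so small that this is at most $1/2$.

*Separation.* The quantity $N\tau$ counts the latent edges of the lift and the active blocks with latent distance at most $K$. In either model it is a sum of $2m$ independent indicators, so $\operatorname{Var}\tau\le1/N$. The two means of $\tau$ differ by at least $\Delta=3\delta m/(4N)\ge c\delta$.

By Chebyshev's inequality, $\tau$ is farther than $\Delta/4$ from its mean with probability at most $C/(N\delta^2)\le C\kappa^2/c_1^2$. For small $\kappa_0$ and large $N_0$, we have $\rho\le1/2$ and Lemma B.1 applies. It gives a risk of at least $c\delta^2=c\,c_1^2(N\kappa^2)^{-1/k}$. ∎

### B.5 Proof of Proposition 7

Take $m=\lfloor N/(D+1)\rfloor$ centers. Allocate $mD$ leaves to them uniformly at random, with $D$ leaves each. Center $i$ has outcome $\xi_{ix}$ if all its leaves receive treatment $x$, and zero otherwise. Leaves have outcome zero. Given independent uniform variables $v_0,v_1$, the $\xi_{ix}$ are independent $\mathrm{Ber}(v_x)$.

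Given $(A,Z)$, let $x$ be a treatment received by at most half of the leaves that are isolated in $A$. Those leaves are allocated uniformly to the missing positions. A center with $a$ missed edges therefore has all its leaves at $x$ with probability at most $2^{-a}$. Since $a\sim\mathrm{Bin}(D,1-s)$, the number $n_x$ of such centers satisfies $\mathbb En_x\le mq$, where $q=\{(1+s)/2\}^D$.

After the experiment, reveal $A^*$ and all the $\xi_{i,1-x}$. Exactly $n_x$ of the $\xi_{ix}$ are then observed, and they are selected independently of their values. By the beta-binomial variance formula, the expected posterior variance of $\sum_i\xi_{ix}$ given $n_x$ is

$$\frac{(m-n_x)(m+2)}{6(n_x+2)} .$$

This is convex and decreasing in $n_x$. Jensen's inequality gives

$$\mathfrak R\ge\frac{m(1-q)(m+2)}{6N^2(mq+2)} .$$

Multiplying by $N$ and letting $N\to\infty$ proves the claim. ∎
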